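\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\opsub}{\mathsf{sub}}
\newcommand{\opup}{\mathsf{up}}
\newcommand{\opdown}{\mathsf{down}}

\title{Growth Rates and Undecidability of Mixing Properties for Hom-Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\HH$ be a finite connected graph and let $\gamma_\HH(n)$ be the diameter of the graph of $n$-vertex walks on $\HH$, where adjacency is coordinatewise. How fast can $\gamma_\HH$ grow, and can one tell from $\HH$ whether it is bounded? Gangloff, Hellouin de Menibus and Oprocha conjectured that the growth is always bounded, logarithmic or linear. We disprove this. An unbounded $\gamma_\HH$ grows at least like $\log\log n$, this rate occurs, and so does every suitably constructible rate between $\log\log n$ and $\log n$. We also prove that block-gluing and strong irreducibility are undecidable for hom-shifts in every dimension $d\geq 2$, which answers the main question of Chandgotia and Marcus.
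\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be a finite connected undirected graph. The hom-shift $X^d_\HH$ is the space of graph homomorphisms from the grid $\Z^d$ to $\HH$; proper colourings and the hard square model are the familiar examples. A shift space is strongly irreducible (SI) if any two of its patterns can be placed in one configuration once they are a fixed distance apart. It is block-gluing if this holds for rectangular patterns. The phased versions of these properties allow one of the patterns to be moved by a bounded amount, which is needed when $\HH$ is bipartite.

Chandgotia and Marcus \cite{CM} translated block-gluing into a question about distances. Join two elements of $X^{d-1}_\HH$ if they are adjacent at every site, and call the resulting graph $\HH^d_{walk}$. Then $X^d_\HH$ is phased block-gluing exactly when $\HH^d_{walk}$ has finite diameter. Their main theorem concerns four-cycle hom-free graphs: for these, phased SI and phased block-gluing are both equivalent to $\HH$ folding down to an edge or a loop. They also showed that for such graphs the diameter $\gamma_\HH(n)$ of the graph of $n$-vertex walks is bounded or linear. For general graphs they asked how $\gamma_\HH$ can grow and, as their central question, whether SI and block-gluing are decidable.

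Gangloff, Hellouin de Menibus and Oprocha \cite{GHO} proved that $\gamma_\HH$ is always $\Theta(n)$ or $O(\log n)$, and found a graph for which it is $\Theta(\log n)$. They conjectured that $O(1)$, $\Theta(\log n)$ and $\Theta(n)$ are the only possibilities. Together with Chandgotia they then showed that it is undecidable whether $\gamma_\HH$ is linear \cite{CGHO}, and whether a hom-shift is cohomologically trivial \cite{CGHO2}. These reductions go through finitely presented groups and do not separate bounded from logarithmic growth. The decidability of SI is posed again in \cite{CGHO} as the motivating open problem. For general shifts of finite type, gluing with a growing gap was introduced by Gangloff and Sablik \cite{GS}, and Salo and T\"orm\"a \cite{ST} have realised many gap functions between the logarithmic and the exponential.

In this paper we show that the conjecture of \cite{GHO} is false and determine what replaces it. By Theorem \ref{thm:growth}, every graph satisfies exactly one of
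$$\gamma_\HH(n)=O(1),\qquad c\log\log n\leq \gamma_\HH(n)\leq C\log n\ \text{ for large }n,\qquad \gamma_\HH(n)=\Theta(n),$$
and every rate in the middle range which meets mild regularity and computability conditions occurs. Examples are $\log\log n$, $(\log\log n)^\beta$ for rational $\beta\geq1$, and $(\log n)^\alpha$ for rational $0<\alpha\leq 1$. So the threshold $\log\log n$ is optimal and there are infinitely many growth classes.

We then answer the decidability question. For every $d\geq 2$ it is undecidable whether $X^d_\HH$ is block-gluing (Theorem \ref{thm:bg}). It is also undecidable whether $X^d_\HH$ is SI, even for hom-shifts known to be block-gluing (Theorem \ref{thm:si}). Thus the folding criterion of \cite{CM} has no decidable extension to all graphs. The same constructions solve two more problems from \cite{CM}, on the dependence of block-gluing on the dimension and on periodic points (Corollary \ref{cor:problems}).

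Here is the idea. We use graphs which map to a cycle or a torus, and we add an apex. A walk which winds around the cycle at full speed has no room to approach the apex, while any other walk can be cut into pieces which wind at full speed. A cycle that cannot be contracted without spare length is also the source of the logarithmic example in \cite{GHO}. Our point is that the motion of full-speed walks can be programmed, by an arbitrary symmetric regular relation on words. The difficulty is then that every move can be undone and that the diameter takes account of every word, including meaningless ones. We overcome this with a machine which records its history and can be restarted in any state.

Section \ref{sec:prelim} contains the definitions and the $\log\log n$ lower bound. The basic construction is in Section \ref{sec:cone}, and it is programmed in Sections \ref{sec:words} and \ref{sec:growth}. Sections \ref{sec:bg} and \ref{sec:si} contain the undecidability results. Our results on growth rates are two-dimensional, and the following remains open (see Section \ref{sec:further}).

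\medskip
\noindent\textbf{Question:} Which growth rates occur in dimension three and higher?

\section{Hom-Shifts, Strips and Mixing Conditions}\label{sec:prelim}

Graphs are undirected and have no multiple edges or isolated vertices. Loops are allowed, and a graph is \emph{reflexive} if every vertex has one. Adjacency is written $\sim$. Logarithms are to base $2$, and $e_1,\dots,e_d$ are the standard generators of $\Z^d$. We put $X^d_\HH:=\Hom(\Z^d,\HH)$.

A shift space $X$ is \emph{phased SI} if there are $n\in\N$ and a finite set $S\subset\Z^d$ with the following property. For all $x,y\in X$ and all finite $A,B\subset \Z^d$ at $l^\infty$ distance at least $n$, there are $z\in X$ and $s\in S$ such that $z_i=x_i$ for $i\in A$ and $z_{i+s}=y_i$ for $i\in B$. It is \emph{SI} if we can take $S=\{0\}$. Restricting $A$ and $B$ to boxes defines \emph{phased block-gluing} and \emph{block-gluing}.

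Let $B$ be a box in $\Z^s$ or $\Z^s$ itself. We regard $\Hom(B,\HH)$ as a graph, in which $x\sim y$ if $x_i\sim y_i$ for all $i\in B$. A walk of length $k$ in this graph is the same as a homomorphism from $B\times[0,k]$ to $\HH$, which we call a \emph{strip of height $k$}. Set
$$\HH^d_{walk}:=\Hom(\Z^{d-1},\HH),\qquad \gamma_\HH(n):=\diam\Hom([1,n],\HH).$$
The function $\gamma_\HH$ is nondecreasing, since walks can be extended and strips restricted. By compactness its supremum is $\diam(\HH^2_{walk})$. We need two known results about a finite connected graph $\HH$.

\begin{thm}[{\cite[Proposition 4.1]{CM}}]\label{thm:CM}
For $d\geq2$, $X^d_\HH$ is phased block-gluing if and only if $\diam(\HH^d_{walk})<\infty$. If $\HH$ is not bipartite, this is also equivalent to block-gluing.
\end{thm}

\begin{thm}[\cite{GHO}]\label{thm:GHO}
Either $\gamma_\HH(n)=\Theta(n)$ or $\gamma_\HH(n)=O(\log n)$.
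\end{thm}

In \cite{GHO} this is stated for the gap needed to glue $n\times n$ patterns in $X^2_\HH$ up to phase. That gap has the same order as $\gamma_\HH$ \cite[Proposition 3.6]{GHO}.

All the examples below are reflexive, but the loops are only a convenience. If $\HH$ is reflexive and connected then the tensor product $\HH\times K_2$ is a connected bipartite graph without loops. A homomorphism into it is a homomorphism into $\HH$ together with one of two checkerboards. So passing to $\HH\times K_2$ changes distances by at most one and preserves the phased properties in both directions.

We begin with the lower bound. It is a subset construction, like those behind the classical $\log\log n$ gap in space complexity \cite{SHL}.

\begin{prop}\label{prop:gap}
Let $\HH$ be connected with $q\geq 2$ vertices. If $\gamma_\HH$ is unbounded then $\gamma_\HH\big(2^{q^{k+2}}\big)>k$ for all $k\geq0$.
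\end{prop}

\begin{proof}
Let $n$ be least with $\gamma_\HH(n)>k$, and let $x,y\in\Hom([1,n],\HH)$ be at distance greater than $k$. Let $S_i$ be the set of last columns of the strips of height at most $k$ from $x|_{[1,i]}$ to $y|_{[1,i]}$. A column is a walk of length at most $k$, and there are fewer than $q^{k+2}$ of these. The set $S_{i+1}$ is determined by $S_i$, $x_{i+1}$ and $y_{i+1}$. Also $S_n$ is empty, while $S_i$ is non-empty for $i<n$.

Suppose $S_i=S_j$ with $i<j<n$. The ends of any column in this set show that $x_i=x_j$ and $y_i=y_j$. Deleting the positions $i+1,\dots,j$ leaves two shorter walks whose final set is still empty, contrary to the choice of $n$. So the sets $S_i$ are distinct and $n\leq 2^{q^{k+2}}$.
\end{proof}

The next lemma is the usual pumping argument; compare the treatment of periodic points in \cite{GS}.

\begin{lemma}\label{lem:pump}
Let $\HH$ have $q$ vertices and let $x,y\in X^1_\HH$ have period $p$. If $\gamma_\HH(pq^{k+1}+1)\leq k$, then $x$ and $y$ are joined in $\HH^2_{walk}$ by a walk of length at most $k$ consisting of periodic points.
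\end{lemma}

\begin{proof}
Take a strip of height at most $k$ between the restrictions of $x$ and $y$ to $[1,pq^{k+1}+1]$. Two of its columns at the positions $1,1+p,\dots,1+pq^{k+1}$ coincide. Repeat the part between them periodically.
\end{proof}

\section{Graded Graphs and Their Cones}\label{sec:cone}

Let $U_r:=\{\pm e_1,\dots,\pm e_r\}$. An \emph{$r$-graded graph} is a finite reflexive graph $N$ with a map $\theta:N\to(\Z/5\Z)^r$ such that, whenever $u\sim v$, the difference $\theta(v)-\theta(u)$ is congruent to an element $\tau(u,v)$ of $U_r\cup\{0\}$. We call $\tau(u,v)=-\tau(v,u)$ the \emph{type} of the edge from $u$ to $v$. The grading plays the part of a height function. Four types whose sum vanishes modulo $5$ have sum zero, so
\begin{equation}\label{eq:square}
\tau(u,u')+\tau(u',v')=\tau(u,v)+\tau(v,v')\qquad\text{whenever }u\sim u'\sim v'\sim v\sim u.
\end{equation}

\begin{lemma}\label{lem:ladder}
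Let $(u_m)$ and $(v_m)$ be walks in $N$, indexed by the same interval of $\Z$, with $u_m\sim v_m$ and $\tau(u_m,u_{m+1})=e_j$ for all $m$. Put $o_m:=\tau(u_m,v_m)$. For each $m$ one of the following holds:
\begin{enumerate}[(a)]
\item $\tau(v_m,v_{m+1})=e_j$ and $o_{m+1}=o_m$;
\item the $j$-th coordinate of $o_{m+1}$ is smaller than that of $o_m$.
\end{enumerate}
In particular (b) holds for at most two values of $m$.
\end{lemma}

\begin{proof}
By \eqref{eq:square}, $o_{m+1}-o_m=\tau(v_m,v_{m+1})-e_j$.
\end{proof}

Given $F\subset N$, the \emph{cone} $C(N,F)$ has an apex $*$ and the vertices $(v,\rho)$, where $v\in N$ and the \emph{label} $\rho$ lies in $U_r\cup\{0\}$. Its edges are as follows.
\begin{enumerate}
\item $(u,\rho)\sim(v,\rho')$ if $u\sim v$ and either $\tau(u,v)=0$, or both $\rho\neq\tau(u,v)$ and $\rho'\neq\tau(v,u)$.
\item $*\sim *$, and $*\sim(v,\rho)$ if $\rho\neq0$ or $v\in F$.
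\end{enumerate}
So a non-zero label gives access to the apex at the price of blocking one direction. The cone is reflexive, and it is connected because $(v,\rho)\sim(v,e_1)\sim *$. The constant configuration with value $*$ is denoted by $*^\infty$.

Let $B$ be a box in $\Z^s$ or $\Z^s$ itself, where $s\leq r$. A \emph{partial configuration} is a map $z:B\to N\cup\{*\}$ such that $z_i\sim z_{i'}$ whenever $i,i'$ are neighbours and neither value is $*$. For such a pair we write $\tau(i,i')$ for $\tau(z_i,z_{i'})$. A site $i$ is \emph{full} if $z_i\neq*$ and every element of $U_r$ occurs as $\tau(i,i')$ for some neighbour $i'$. Forgetting the labels of a homomorphism $B\to C(N,F)$ gives a partial configuration, and we use the same terms for both. In a homomorphism, full sites have label $0$.

Conversely, let $z$ be a partial configuration. Give the label $0$ to its full sites. Give to every other site $i$ with $z_i\neq *$ the first element of $U_r$, in some fixed order, which does not occur as $\tau(i,i')$. Call the result $\hat z$. Since $s\leq r$, a full site has no neighbour with value $*$, and it follows that $\hat z$ is a homomorphism into $C(N,F)$.

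\begin{lemma}[Erosion]\label{lem:erosion}
Let $x\in\Hom(B,C(N,F))$. Obtain $z'$ from the partial configuration of $x$ by putting $*$ at every site which is not full. Then $x$ and $\widehat{z'}$ are at distance at most $2$.
\end{lemma}

\begin{proof}
Let $z$ be the partial configuration of $x$. Two vertices which differ only in their labels are adjacent, and the sites being erased have non-zero labels in $\hat z$. Hence $x\sim\hat z\sim\widehat{z'}$.
\end{proof}

\section{From Regular Relations to Hom-Shifts}\label{sec:words}

A \emph{word system} $S=(\Sigma,R,T)$ consists of a finite alphabet $\Sigma$, a symmetric relation $R$ between non-empty words of equal length, and a \emph{target} $T\subset\Sigma^+$. We require that $R$, viewed as a language over $\Sigma\times\Sigma$, and $T$ are regular; they are given by finite automata. Let $d_S(w)\in\{0,1,\dots,\infty\}$ be the least number of $R$-steps from $w$ to $T$, and put
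$$E_S(n):=\max_{1\leq|w|\leq n}d_S(w).$$

\begin{prop}\label{prop:simulation}
From a word system $S$ one can compute a connected reflexive graph $\HH$, with $q$ vertices say, such that
\begin{enumerate}
\item $\gamma_\HH(n)\leq 6E_S(n)+10$ for all $n$;
\item if $d_S(w)>k\geq0$ then $\gamma_\HH\big(5(|w|+1)q^{k+1}+1\big)>k$.
\end{enumerate}
\end{prop}

We first describe the graph. Take four disjoint finite automata without empty moves. The automaton $A_0$ has one state and accepts every word, and its transitions are identified with the letters of $\Sigma$. The automata $A_1$ and $A_2$ are two copies of an automaton for $R$, and $A_3$ is an automaton for $T$. Each transition $s$ \emph{spells} a letter $\lambda(s)\in\Sigma$. For $A_0$ and $A_3$ this is the letter read, for $A_1$ it is the first component of the pair read, and for $A_2$ it is the second.

The \emph{symbols} are all these transitions together with $\#$, $\lhd$ and $\rhd$. We write $s\to s'$ in the following cases only:
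\begin{itemize}
\item $s$ and $s'$ are consecutive transitions of one automaton;
\item $s=\#$ and $s'$ leaves an initial state, or $s$ enters an accepting state and $s'=\#$;
\item $\lhd\to\lhd$, \ $\lhd\to\#$, \ $\#\to\rhd$, \ $\rhd\to\rhd$.
\end{itemize}
A \emph{row} is a finite or bi-infinite sequence of symbols in which consecutive terms are related by $\to$. A \emph{segment} of a row is the block between two consecutive occurrences of $\#$. Only $\lhd$ can precede $\lhd$, and only $\rhd$ can follow $\rhd$. So every segment is a non-empty accepting run of one of the four automata, and it spells a word.

Let $\approx$ be the smallest reflexive symmetric relation on symbols such that
\begin{itemize}
\item $s\approx\lambda(s)$ for each transition $s$;
\item each transition of $A_1$ is related to its copy in $A_2$;
\item $\lhd\approx s$ and $\rhd\approx s$ for each $s\neq\#$.
\end{itemize}
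Two rows are \emph{compatible} if they are related by $\approx$ in every position. The symbols $\lhd$, $\rhd$ and the transitions of $A_3$ are called \emph{fragile}.

\begin{lemma}\label{lem:rows}
\begin{enumerate}
\item Compatible rows have $\#$ in the same positions, and corresponding segments spell words which are equal or $R$-related. A segment containing a fragile symbol spells a word of $T$.
\item Every row with at most $n+1$ symbols can be changed, by at most $3E_S(n)+2$ passages to a compatible row, into a row whose symbols other than $\#$ are all fragile.
\end{enumerate}
\end{lemma}

\begin{proof}
The symbol $\#$ is related only to itself. Two corresponding segments are identical, or one of them is the word spelt by the other, or they are the two copies of an accepting run for $R$. This gives (1).

For (2), start by replacing each segment by the word it spells, everything before the first $\#$ by $\lhd$, and everything after the last $\#$ by $\rhd$. If there is no $\#$, replace everything by $\lhd$. From now on the segments can be changed independently, or left as they are. An $R$-step from $w$ to $w'$ takes three passages: from $w$ to an accepting run of $A_1$ on $(w,w')$, then to its copy in $A_2$, then to $w'$. When all the segments lie in $T$, replace them by accepting runs of $A_3$.
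\end{proof}

Let $N$ be the $1$-graded graph with vertices $(s,s',t)$, where $s\to s'$ and $t\in\Z/5\Z$, with grading $\theta(s,s',t)=t$, and with edges
$$(s,s',t)\sim(s',s'',t+1),\qquad\qquad (s,s',t)\sim(u,u',t)\ \text{ if }s\approx u\text{ and }s'\approx u'.$$
Let $F$ consist of the vertices $(s,s',t)$ for which $s$ or $s'$ is fragile, and put $\HH:=C(N,F)$.

Call a walk in $N$ \emph{directed} if all its steps have type $1$. A directed walk with $m$ vertices is the same as a row with $m+1$ symbols together with an initial grade. Two directed walks are joined coordinatewise by edges of type $0$ exactly when their grades agree and their rows are compatible. Note also that
\begin{equation}\label{eq:diamond}
\text{a directed walk of length two is determined by its endpoints.}
\end{equation}

\begin{proof}[Proof of Part (1) of Proposition \ref{prop:simulation}]
Let $x\in\Hom([1,n],\HH)$. By Lemma \ref{lem:erosion}, $x$ is within distance $2$ of $\hat z$, where $z$ retains only the full sites of $x$. The two edges leaving a full site have types $1$ and $-1$. So each maximal $*$-free block of $z$ is a directed walk, read from left to right or from right to left.

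Apply Lemma \ref{lem:rows}(2) to the rows of all these blocks at the same time. We get partial configurations $z=z^0,z^1,\dots,z^h$ with $h\leq 3E_S(n)+2$. They have $*$ at the same sites, and consecutive ones are joined by edges of type $0$ at the other sites. Thus $\widehat{z^l}\sim\widehat{z^{l+1}}$. Since $\#\not\to\#$, all values of $z^h$ lie in $F\cup\{*\}$, so $\widehat{z^h}$ is adjacent to the constant walk at $*$. Hence every $x$ is within $3E_S(n)+5$ of that walk.
\end{proof}

\begin{proof}[Proof of Part (2) of Proposition \ref{prop:simulation}]
Let $x\in X^1_\HH$ be a directed walk with row $\cdots\#w\#w\#\cdots$ and with all labels $0$. It has period $5(|w|+1)$. If the assertion fails, Lemma \ref{lem:pump} gives periodic points $x=x^0\sim x^1\sim\dots\sim x^h=*^\infty$ with $h\leq k$. We prove the following by induction on $l$; for $l=h$ it is a contradiction.

\emph{The point $x^l$ is a directed walk, its row contains $\#$, and each segment spells a word which is at most $l$ $R$-steps from $w$.}

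Assume this for some $l<h$. Being periodic, the row of $x^l$ consists of segments and the symbol $\#$. As $l<d_S(w)$, it has no fragile symbol. All sites of $x^l$ are full, so all labels are $0$. Therefore no vertex of $x^l$ is adjacent to $*$, and $x^{l+1}$ avoids $*$.

Let $(u_m)$ and $(v_m)$ be the walks in $N$ underlying $x^l$ and $x^{l+1}$. By periodicity, alternative (b) of Lemma \ref{lem:ladder} cannot occur at all. So $(v_m)$ is directed and $o=\tau(u_m,v_m)$ is constant. If $o=0$ then the two rows are compatible, and Lemma \ref{lem:rows}(1) applies. If $o=1$ then $u_m,v_m,v_{m+1}$ and $u_m,u_{m+1},v_{m+1}$ are both directed, so $v_m=u_{m+1}$ by \eqref{eq:diamond}. In the same way $o=-1$ gives $v_{m+1}=u_m$. In these two cases the row has only been shifted.
\end{proof}

At and below the logarithmic scale, graphs and word systems therefore produce the same rates.

\begin{corollary}\label{cor:same}
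Let $f$ be nondecreasing and unbounded, with $f(n)=O(\log n)$ and $f(n^2)=O(f(n))$. There is a connected graph $\HH$ with $\gamma_\HH=\Theta(f)$ if and only if there is a word system $S$ with $E_S=\Theta(f)$. In that case $\HH$ can be chosen reflexive.
\end{corollary}

\begin{proof}
Suppose $E_S=\Theta(f)$ and let $\HH$ be given by Proposition \ref{prop:simulation}. Part (1) gives $\gamma_\HH=O(f)$. Apply Part (2) to a word attaining $E_S(n)$, with $k=E_S(n)-1=O(\log n)$. We find a constant $a$ such that $\gamma_\HH(n^a)\geq E_S(n)$ for large $n$. Since $f(n^2)=O(f(n))$, it follows that $f=O(\gamma_\HH)$.

Conversely, given $\HH$, fix an edge $u\sim v$. Let $\Sigma$ be the vertex set and let $R$ be the set of pairs of adjacent walks. Let $T$ consist of the prefixes of $uvuv\cdots$ and the words which are not walks. Then $E_S\leq\gamma_\HH\leq 2E_S$.
\end{proof}

\section{The Growth Rate of the Diameter in Two Dimensions}\label{sec:growth}

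There are only countably many finite graphs, so a realisation theorem needs some effectiveness assumption. Call a nondecreasing function $g$ from the positive integers to themselves \emph{admissible} if
$$\log j=O(g(j)),\qquad g(j)=O(j),\qquad g(2j)=O(g(j)),$$
and some deterministic multitape Turing machine halts after $\Theta(g(j))$ steps when given $j$ in binary. We call this machine a \emph{clock} for $g$. For real $t>0$ we write $g(t)$ for $g(\lceil t\rceil)$.

The functions $\lceil j^\alpha\rceil$ for rational $0<\alpha\leq1$ and $\lceil(\log 2j)^\beta\rceil$ for rational $\beta\geq1$ are admissible. In each case the clock uses the length of its input to write down a power of two comparable with $g(j)$, and then counts down from it.

\begin{thm}\label{thm:growth}
Every finite connected graph $\HH$ satisfies exactly one of the following:
\begin{enumerate}[(a)]
\item $\gamma_\HH$ is bounded;
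\item there are $c,C>0$ such that $c\log\log n\leq\gamma_\HH(n)\leq C\log n$ for all large $n$;
\item $\gamma_\HH(n)=\Theta(n)$.
\end{enumerate}
For every admissible $g$ there is a connected reflexive graph $\HH$ with $\gamma_\HH(n)=\Theta(g(\log n))$. In particular there is one with $\gamma_\HH(n)=\Theta(\log\log n)$.
\end{thm}

The first assertion follows from Theorem \ref{thm:GHO} and Proposition \ref{prop:gap}. For the second, by Corollary \ref{cor:same}, we need a word system with $E_S(n)=\Theta(g(\log n))$. We will use a sequence of tests such that a word of length $n$ cannot pass more than $\log n$ consecutive ones, while the $j$-th test can be reached in $O(\log j)$ moves.

\subsection{Lists of registers}

A \emph{register} of length $L$ is a triple $(x,p,h)$ with $x\in\Z/2^L\Z$ and $p,h\in[0,L-1]$. We call $x$ its \emph{value}, $p$ its \emph{cursor} and $h$ its \emph{home}. It is written as a word of $L$ letters: the binary digits of $x$, with flags on the digits in positions $0$, $p$ and $h$. The cursor is \emph{at an end} if $p\in\{0,L-1\}$. A \emph{list} is a non-empty concatenation of registers, possibly of different lengths.

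There are three \emph{operations} on lists, and each acts on all the registers at once:
$$\opsub:\ x\mapsto x-2^p,\qquad \opup:\ p\mapsto p+1,\qquad \opdown:\ p\mapsto p-1.$$
The last two are undefined if some cursor would leave its register. Each operation is injective and preserves length, and its graph is a regular relation. As in the Baumslag--Solitar group $BS(1,2)$, large powers of $\opsub$ have short expressions. If $j$ has $m$ binary digits, go through them starting from the least significant one, applying $\opsub$ when the digit is $1$ and then $\opup$ in either case. Afterwards apply $\opdown$ $m$ times. Unless a cursor reaches an end on the way, this computes $\opsub^j$ with at most $3m$ operations.

A register is a \emph{zero} if $p=h$ and $x=0$. It is a \emph{unit} if $p=h$ and $x=2^p$. A list is \emph{balanced} if it contains a zero, and each zero is followed by at least two units before the next zero or the end of the list. The balanced lists form a regular language.

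\begin{lemma}\label{lem:short}
Let $D$ be a list with at most $n$ registers. Among any $\lfloor\log n\rfloor+1$ consecutive terms of the sequence $D,\opsub(D),\opsub^2(D),\dots$ there is an unbalanced list.
\end{lemma}

\begin{proof}
The units of a list $D'$ become the zeros of $\opsub(D')$. If $D'$ is balanced, it has at least one zero and at least twice as many units as zeros. So the term following $m$ consecutive balanced terms has at least $2^m$ zeros, and $2^m\leq n$.
\end{proof}

\begin{lemma}\label{lem:long}
Let $k\geq0$ and let $\delta=2^s$ with $s\geq 0$. There is a list $D$ of length $2^{O(k+\delta)}$ such that every list $D'$ obtained from $D$ by at most $k$ operations has the following properties:
\begin{enumerate}
\item no cursor of $D'$ is at an end;
\item if $D'$ and $\opsub^j(D')$ are both unbalanced then $\delta$ divides $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
All registers of $D$ will have length $L:=2k+s+3$ and cursor $k+1$. Fix $h\in[1,2k+1]$. The orbits of $x\mapsto x+2^h$ on $\Z/2^L\Z$ have size $2^{L-h}$, which is a multiple of $\delta$. Cut each orbit into \emph{arcs} $c_1,\dots,c_\delta$ with $c_{i+1}=c_i+2^h$. For each arc let $r_i$ be the register $(c_i,k+1,h)$, and define lists of Zimin type by
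$$W_\delta:=r_\delta,\qquad W_i:=r_i\,W_{i+1}\,W_{i+1}\quad(1\leq i<\delta).$$
Let $D$ be the concatenation of the lists $W_1$ over all $h$ and all arcs. Since $W_1$ has $2^\delta-1$ registers, the length of $D$ is at most $(2k+1)2^L2^\delta L=2^{O(k+\delta)}$.

In $D'$ all cursors have a common position $p\in[1,2k+1]$, which proves (1). Moreover all values have been decreased by a common amount $c$. So the zeros of $D'$ come from the occurrences of $(c,k+1,p)$ in $D$, and the units from those of $(c+2^p,k+1,p)$. Consider the arc for $h=p$ which contains $c$, and suppose that $c=c_i$ with $i<\delta$. The register $r_i$ occurs in $D$. Each occurrence is followed by $W_{i+1}W_{i+1}$, which contains $r_{i+1}$ twice and does not contain $r_i$. Thus $D'$ is balanced unless $c$ is the last element of its arc.

The same reasoning applies to $\opsub^j(D')$, with $c+j2^p$ in place of $c$. The last elements of the arcs are spaced $\delta$ steps apart around each orbit, and (2) follows.
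\end{proof}

\subsection{Machines which can be restarted}

A \emph{list machine} $M$ is a nondeterministic Turing machine, with finitely many one-way infinite tapes that are initially blank, which also has access to a list. Besides its usual action, a transition may require the current list to be unbalanced, and it may apply one of the three operations.

We now turn $M$ into a word system $S_M$. To make the steps reversible we record them, as in Bennett's construction \cite{Bennett}. To deal with meaningless words we allow a fresh computation to begin at any moment, in the spirit of the recursive calls of Hooper \cite{Hooper}.

A \emph{frame} is a non-empty word describing a configuration of the tapes of $M$. Its $i$-th letter holds the $i$-th cell of each tape and indicates which heads are there, and each tape has exactly one head in the frame. The first letter also holds the state. In addition each letter carries a \emph{record}. The record of the first letter is ``start'', and the record of every other letter is some transition of $M$. Let $f_0$ be the one-letter frame for the initial configuration.

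The alphabet of $S_M$ is the disjoint union of the letters of lists, the letters of frames and a blank $\Box$. Consider the words $Du\,\Box^m$, where $D$ is a list, $u$ is an arbitrary (possibly empty) word in the letters of frames, and $m\geq0$. There are two kinds of \emph{forward moves}:
$$Du\,\Box^{m+1}\longmapsto Duf_0\,\Box^m,\qquad\qquad Duf\,\Box^{m+1}\longmapsto D'uf'\,\Box^m.$$
In the second kind, $f$ is a frame and $t$ is a transition which can be executed from $f$ with the list $D$. We append to $f$ a letter with blank cells and record $t$, and then execute $t$; this produces $f'$ and $D'$.

The forward moves form a regular relation. Indeed an automaton can guess $t$ and check its effect on the list, and the frame changes only in its first letter, in the appended letter and next to the heads. Let $R$ be the symmetric closure of this relation. Let the target $T$ consist of all words \emph{except} those of the form $Du\,\Box^m$ in which $m\geq1$, no cursor of $D$ is at an end, and $u$ does not end with a frame in an accepting state. This too is a regular language.

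\begin{lemma}\label{lem:machine}
\begin{enumerate}
\item Suppose that, from each list of length at most $n$, $M$ has a run of at most $t$ steps which accepts or reaches a list with a cursor at an end. Then $E_{S_M}(n)\leq t+1$.
\item Let $D$ be a list. Suppose that for every list $D'$ obtained from $D$ by at most $k$ operations, no cursor of $D'$ is at an end and $M$ has no accepting run of at most $k$ steps from $D'$. Then $d_{S_M}(D\,\Box^{k+1})>k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A word outside $T$ has the form $Du\,\Box^m$. Start a new frame and follow the given run from $D$. A blank is available as long as we are outside $T$, so we reach $T$ within $t+1$ moves.

(2) Every word is the result of at most one forward move. Indeed, the record in its last frame letter tells us which move was made. A transition specifies the old state, the old scanned symbols and the motion of the heads, and the operations are injective, so the move can be undone in only one way. The word $w=D\,\Box^{k+1}$ is not the result of any forward move. Hence a shortest $R$-path from $w$ to any word consists of forward moves only.

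After at most $k$ forward moves from $w$, a blank remains and no cursor is at an end. If there is a last frame, it comes from a genuine run of $M$, of at most $k$ steps, starting from one of the lists $D'$. So it is not accepting, and we have not reached $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $g$ be admissible. Let $M$ be the list machine which does the following, computing powers of $\opsub$ from binary digits as explained above.
\begin{enumerate}[(i)]
\item Guess an integer $j_0\geq0$ and apply $\opsub^{j_0}$.
\item Require the list to be unbalanced.
\item Guess an integer $j\geq1$, write it on a tape and apply $\opsub^j$.
\item Require the list to be unbalanced.
\item Run the clock for $g$ on the input $j$, and accept when it halts.
\end{enumerate}
We show that $E_{S_M}(n)=\Theta(g(\log n))$. Corollary \ref{cor:same} then completes the proof.

\smallskip
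\noindent\textbf{Upper bound:} Take a list of length at most $n$. By Lemma \ref{lem:short} there are $j_0\leq\log n$ and $1\leq j\leq\log n+1$ for which both requirements are met. With these guesses, $M$ accepts or brings a cursor to an end within
$$O\big(\log\log n+g(\log n+1)\big)=O(g(\log n))$$
steps. Now apply Lemma \ref{lem:machine}(1).

\smallskip
\noindent\textbf{Lower bound:} Choose $c>0$ such that stage (v) takes at least $cg(j)$ steps for all $j$. Let $\delta$ be a power of two and put $k:=\lceil cg(\delta)\rceil-1$. Let $D$ be the list given by Lemma \ref{lem:long} for $2k$ and $\delta$.

Suppose that $M$ had an accepting run of at most $k$ steps from a list obtained from $D$ by at most $k$ operations. The list at stage (ii) would be obtained from $D$ by at most $2k$ operations. So $\delta$ would divide $j$, and stage (v) alone would take at least $cg(j)\geq cg(\delta)>k$ steps. This is impossible, and Lemma \ref{lem:machine}(2) gives
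$$d_{S_M}(D\,\Box^{k+1})\geq k+1\geq cg(\delta).$$
Since $k=O(\delta)$, this word has length at most $2^{a\delta}$ for a constant $a$. Given a large $n$, let $\delta$ be the largest power of two with $a\delta\leq\log n$. Then $E_{S_M}(n)\geq cg(\delta)$, and $g(\log n)=O(g(\delta))$ because $g(2j)=O(g(j))$.
\end{proof}

\section{Undecidability of the Block-Gluing Property}\label{sec:bg}

\begin{thm}\label{thm:bg}
Fix $d\geq2$. It is undecidable, given a finite connected reflexive graph $\HH$, whether $X^d_\HH$ is block-gluing. The same holds for phased block-gluing.
\end{thm}

Reflexive graphs are not bipartite, so by Theorem \ref{thm:CM} both properties amount to $\diam(\HH^d_{walk})<\infty$.

\begin{proof}[Proof for $d=2$]
Given a Turing machine $P$, let $M$ be the list machine which ignores its list, simulates $P$ on the empty input and accepts if $P$ halts. Compute $\HH$ from $S_M$ by Proposition \ref{prop:simulation}. If $P$ halts, then $E_{S_M}$ is bounded by Lemma \ref{lem:machine}(1), and hence so is $\gamma_\HH$. If $P$ does not halt, apply Lemma \ref{lem:machine}(2) to a single register of length $2k+3$ with cursor $k+1$. It shows that $d_{S_M}$ is unbounded, and so $\gamma_\HH$ is unbounded by Proposition \ref{prop:simulation}(2).
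\end{proof}

In higher dimensions we use tilings. A \emph{tile set} of dimension $r$ is a finite non-empty set $\TT$ with binary relations $\to_1,\dots,\to_r$. A \emph{tiling} of $Q\subset\Z^r$ is a map $t:Q\to\TT$ with $t_i\to_j t_{i+e_j}$ whenever both sites lie in $Q$. By compactness, $\TT$ tiles $\Z^r$ if it tiles every cube. A configuration is \emph{periodic} if it is invariant under $n\Z^r$ for some $n\geq1$. Berger \cite{Berger} proved that it is undecidable whether a tile set tiles $\Z^2$, and that some tile sets tile $\Z^2$ but not periodically. Both statements extend to every $r\geq2$, by taking $\to_j$ to be equality for $j>2$.

Let $N_\TT$ be the reflexive graph on $\TT\times(\Z/5\Z)^r$ whose other edges join $(t,a)$ to $(t',a+e_j)$ when $t\to_jt'$. The second coordinate makes it $r$-graded.

\begin{prop}\label{prop:tiles}
Let $\TT$ have dimension $r\geq2$ and let $\HH=C(N_\TT,\emptyset)$.
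\begin{enumerate}
\item $\diam(\HH^d_{walk})\leq4$ for $2\leq d\leq r$.
\item $\diam(\HH^{r+1}_{walk})<\infty$ if and only if $\TT$ does not tile $\Z^r$.
\item If $\TT$ has no periodic tiling, then any two periodic points are at finite distance in $\HH^{r+1}_{walk}$.
\end{enumerate}
\end{prop}

\begin{proof}
No site of $\Z^{d-1}$ can be full when $d\leq r$, so (1) follows from Lemma \ref{lem:erosion}.

Now let $x\in X^r_\HH$, and let $Q$ be $\Z^r$ or a cube with more than one site. We claim that \emph{if all sites of $Q$ are full, then the tiles on $Q$ form a tiling after a signed permutation of the axes.} For $i\in Q$ the map $\pi_i(a):=\tau(i,i+a)$ is a bijection of $U_r$. Let $i,i+a\in Q$ and $b\in U_r\setminus\{a,-a\}$. Neighbours of full sites are not $*$, so \eqref{eq:square} gives
$$\pi_i(a)+\pi_{i+a}(b)=\pi_i(b)+\tau(i+b,i+a+b).$$
The left side is non-zero, because $\pi_{i+a}(b)\neq\pi_{i+a}(-a)=-\pi_i(a)$. A non-zero sum of two elements of $U_r$ has $l^1$ norm $2$ and determines its summands. As $\pi_i(b)\neq\pi_i(a)$, we obtain $\pi_i(b)=\pi_{i+a}(b)$. In particular $\pi_i(b)\neq-\pi_i(a)$ for every such $b$, which forces $\pi_i(-a)=-\pi_i(a)=\pi_{i+a}(-a)$. The bijections $\pi_i$ and $\pi_{i+a}$ now agree away from $a$, so they are equal. Thus $\pi_i$ is independent of $i\in Q$ and commutes with negation. This proves the claim.

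Apply Lemma \ref{lem:erosion} to $x$ repeatedly. By induction, if a site is not $*$ after $m$ rounds, then all sites within $l^1$ distance $m-1$ of it were full in $x$. If $\TT$ does not tile $\Z^r$, then it fails to tile some cube. By the claim we then reach $*^\infty$ after a number of rounds which does not depend on $x$. This is one half of (2). If $x$ is periodic and $\TT$ has no periodic tiling, the claim shows that some site of $x$ is not full. By periodicity every site is within bounded distance of such a site, so again we reach $*^\infty$. This proves (3).

Finally suppose that $t$ is a tiling of $\Z^r$. Call $x\in X^r_\HH$ \emph{straight} on a cube if it avoids $*$ there and $\tau(i,i+e_j)=e_j$ on all edges $(i,i+e_j)$ of the cube. Let $Y$ be the set of configurations which are straight on arbitrarily large cubes. It contains the configuration $i\mapsto((t_i,i\bmod5),0)$ and does not contain $*^\infty$. So it is enough to show that $x\in Y$ and $y\sim x$ imply $y\in Y$.

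Let $x$ be straight on a cube with $L+2$ sites on a side, and let $Q$ be the inner cube with $L$ sites on a side. The sites of $Q$ are full in $x$ and so have label $0$. Hence $y$ avoids $*$ on $Q$. Apply Lemma \ref{lem:ladder} to each of the $rL^{r-1}$ lines of $Q$. It shows that at most $2rL^{r-1}$ edges $(i,i+e_j)$ of $Q$ have a type other than $e_j$ in $y$. But $Q$ contains $\lfloor L/\ell\rfloor^r$ disjoint cubes with $\ell$ sites on a side. For fixed $\ell$ and large $L$, $y$ is straight on one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bg} for $d\geq3$]
Combine Berger's theorem with Proposition \ref{prop:tiles}(2) for $r=d-1$.
\end{proof}

The following solves the problems in Subsections 6.4 and 6.5 of \cite{CM}.

\begin{corollary}\label{cor:problems}
Let $d\geq2$.
\begin{enumerate}
\item There is a connected graph $\HH$ with $\diam(\HH^d_{walk})<\infty$ and $\diam(\HH^{d+1}_{walk})=\infty$.
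\item There is a connected graph $\HH$ for which $\diam(\HH^d_{walk})=\infty$, although any two periodic points are at finite distance in $\HH^d_{walk}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Proposition \ref{prop:tiles} with $r=d$ to a single tile which matches itself in every direction. For (2) with $d\geq3$, apply it with $r=d-1$ to a tile set which tiles $\Z^r$ but not periodically. For $d=2$, take $\HH$ with $\gamma_\HH(n)=\Theta(\log\log n)$. For every period $p$, the hypothesis of Lemma \ref{lem:pump} holds when $k$ is large.
\end{proof}

\section{Undecidability of Strong Irreducibility}\label{sec:si}

\begin{thm}\label{thm:si}
Fix $d\geq2$. It is undecidable, given a finite connected reflexive graph $\HH$ for which $X^d_\HH$ is block-gluing, whether $X^d_\HH$ is SI. The same holds for phased SI.
\end{thm}

Here we need a different way of attaching the apex. Let $\TT$ be a tile set of dimension $d$. The graph $\HH_\TT$ has an apex $*$ and the vertices $(v,\rho)$ with $v\in N_\TT$ and $\rho\in\{0,e_1,\dots,e_d\}$. Such a vertex is \emph{unmarked} if $\rho=0$, and otherwise it has the \emph{mark} $\rho$. The apex is adjacent to itself and to all marked vertices. The vertices $(u,\rho)$ and $(v,\rho')$ are adjacent when $u\sim v$, with one exception: a vertex $(u,e_j)$ is not adjacent to $(v,0)$ if $\tau(u,v)=e_j$. So the mark $e_j$ certifies that no edge of type $e_j$ leads to an unmarked neighbour. This graph is connected and reflexive.

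Theorem \ref{thm:si} follows from Berger's theorem and the next proposition.

\begin{prop}\label{prop:si}
Let $\HH=\HH_\TT$.
\begin{enumerate}
\item $X^d_\HH$ is block-gluing.
\item If $\TT$ does not tile $\Z^d$ then $X^d_\HH$ is SI.
\item If $\TT$ tiles $\Z^d$ then $X^d_\HH$ is not phased SI.
\end{enumerate}
\end{prop}

For Parts (1) and (2) we mark a configuration in rounds. Let $x\in X^s_\HH$, where $s$ is $d-1$ or $d$. Put $x^0:=x$ and let $\Omega_k$ be the set of sites carrying an unmarked vertex in $x^k$. To obtain $x^{k+1}$, consider each $i\in\Omega_k$ for which there is a $j$ such that no neighbour $i'\in\Omega_k$ has $\tau(i,i')=e_j$. Give $i$ the mark $e_j$ for the least such $j$. Nothing else is changed. Then
\begin{equation}\label{eq:mixed}
x^k_i\sim x^{k'}_{i'}\qquad\text{whenever }|k-k'|\leq1\text{ and }|i-i'|_1\leq1.
\end{equation}
Indeed, the apex and the marked vertices never change, so the only possible obstruction is that $x^k_i$ has the mark $\tau(i,i')$ while $i'\in\Omega_{k'}$, or the same with the roles exchanged. If the mark was present in $x$ then $i'\notin\Omega_0$. If it was added later then $i'\notin\Omega_{k-1}$. In both cases $i'\notin\Omega_{k'}$. If $\Omega_K$ is empty, we redefine $x^k:=*^\infty$ for $k>K$, and \eqref{eq:mixed} remains true.

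An \emph{ascent} is a step from a site $i\in\Omega_0$ to a neighbour $i'\in\Omega_0$ with $\tau(i,i')\in\{e_1,\dots,e_d\}$. From each site of $\Omega_{k+1}$ there are $d$ ascents into $\Omega_k$, one of each type.

\begin{lemma}\label{lem:ascent}
\begin{enumerate}
\item A path of ascents never contains steps in two opposite directions of $\Z^s$.
\item If $K\geq d$, then from every site of $\Omega_K$ there is a path of $d$ ascents, along $d$ different axes, which ends in $\Omega_{K-d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $p_0-a,\ p_0,\ p_1,\ \dots,\ p_m,\ p_m-a$ is a path of ascents, and put $q_l:=p_l-a$. Each $q_l$ is a neighbour of an unmarked site, so $x_{q_l}\neq*$. Let $\sigma(i,i')$ be the sum of the coordinates of $\tau(i,i')$. By \eqref{eq:square},
$$\sigma(q_{l+1},p_{l+1})-\sigma(q_l,p_l)=\sigma(p_l,p_{l+1})-\sigma(q_l,q_{l+1})=1-\sigma(q_l,q_{l+1})\geq0.$$
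This contradicts $\sigma(q_0,p_0)=1$ and $\sigma(q_m,p_m)=-1$.

(2) Suppose that $m<d$ steps have been made and we are in $\Omega_{K-m}$. There are $d$ ascents into $\Omega_{K-m-1}$. By (1) none is opposite to an earlier step, and at most $m$ of them repeat an earlier direction. So one of them uses a new axis.
\end{proof}

\begin{proof}[Proof of Part (1) of Proposition \ref{prop:si}]
For $s=d-1$ there are only $d-1$ axes, so $\Omega_d$ is empty by Lemma \ref{lem:ascent}(2). By \eqref{eq:mixed}, every vertex of $\HH^d_{walk}$ is within distance $d+1$ of $*^\infty$. Now use Theorem \ref{thm:CM}.
\end{proof}

\begin{proof}[Proof of Part (2) of Proposition \ref{prop:si}]
Choose $m$ such that $\TT$ does not tile $[0,m]^d$, and put $J:=dm+1$ and $K:=J+d$. We claim that $\Omega_K$ is empty for every $x\in X^d_\HH$.

If it is not, take the path given by Lemma \ref{lem:ascent}(2). After applying a symmetry of $\Z^d$, we may assume that its steps have the directions $e_1,\dots,e_d$ and that it ends at $0\in\Omega_J$. By Lemma \ref{lem:ascent}(1), no path of ascents from $0$ uses a direction $-e_j$. So if a site of $\Omega_{k+1}$ can be reached from $0$ by ascents, its $d$ ascents into $\Omega_k$ have exactly the directions $e_1,\dots,e_d$. It follows by induction that each $n\in\Z_{\geq0}^d$ with $|n|_1\leq J$ can be reached in this way and lies in $\Omega_{J-|n|_1}$. Moreover, for $|n|_1<J$ the map $\pi_n(a):=\tau(n,n+a)$ is a permutation of $\{e_1,\dots,e_d\}$.

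For $|n|_1<J-1$ and distinct $a,b\in\{e_1,\dots,e_d\}$, equation \eqref{eq:square} reads
$$\pi_n(a)+\pi_{n+a}(b)=\pi_n(b)+\pi_{n+b}(a).$$
Since $\pi_n(a)\neq\pi_n(b)$, this gives $\pi_{n+a}(b)=\pi_n(b)$ for all $b\neq a$. Hence $\pi_{n+a}=\pi_n$. So $\pi_n$ is constant on $[0,m]^d$, and after permuting the axes we have a tiling of this cube. This contradiction proves the claim.

We finish by interpolating along the distance function, as is done for dismantlable graphs in \cite{BW}. Let $x,y\in X^d_\HH$ and let $A,B\subset\Z^d$ be at distance at least $2K+2$. Writing $\dist$ for the $l^1$ distance, put
$$z_i:=\begin{cases}
x^{\dist(i,A)}_i&\text{if }\dist(i,A)\leq K,\\
y^{\dist(i,B)}_i&\text{if }\dist(i,B)\leq K,\\
*&\text{otherwise.}
\end{cases}$$
By \eqref{eq:mixed}, $z\in X^d_\HH$. It agrees with $x$ on $A$ and with $y$ on $B$.
\end{proof}

\begin{proof}[Proof of Part (3) of Proposition \ref{prop:si}]
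Let $t$ be a tiling of $\Z^d$ and define $x\in X^d_\HH$ by $x_i:=((t_i,i\bmod5),0)$. Suppose that $X^d_\HH$ is phased SI. Glue the restriction of $x$ to the boundary of a large cube centred at the origin to the pattern consisting of $*$ at the origin. Then replace everything outside the cube by $x$. We get $y\in X^d_\HH$ which takes the value $*$ somewhere and differs from $x$ at only finitely many sites.

Call a site $i$ \emph{good} if $y_i$ is an unmarked vertex of grade $i\bmod5$. The sites which are not good form a finite non-empty set; let $i$ be its lexicographically greatest element. Then the sites $i+e_j$ are good for all $j$, and so are the sites $i+e_1+me_2$ for all $m\in\Z$. In particular $y$ avoids $*$ on the line $i+\Z e_2$.

Apply Lemma \ref{lem:ladder} to the walks on the lines $i+e_1+\Z e_2$ and $i+\Z e_2$. We have $o_m=-e_1$ whenever $|m|$ is large, so alternative (b) never occurs. Thus $o_0=-e_1$, and $y_i$ has grade $i\bmod 5$. As $i$ is not good, $y_i$ must have some mark $e_j$. But $i+e_j$ is an unmarked neighbour and $\tau(i,i+e_j)=e_j$, which is a contradiction.
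\end{proof}

\section{Further Directions}\label{sec:further}

\subsection{Growth rates in higher dimensions}\hfill\\

\noindent\textbf{Question:} For $d\geq3$, can the diameter of $\Hom([1,n]^{d-1},\HH)$ be unbounded and $o(\log\log n)$? Can its order lie strictly between $\log n$ and $n$?

\smallskip
The proof of Proposition \ref{prop:gap} reads a strip with a finite automaton, and it does not extend to these dimensions. Corollary \ref{cor:problems} shows that the two-dimensional behaviour does not determine the rest.

\subsection{Irregular rates}\hfill\\

\noindent\textbf{Question:} If $\gamma_\HH(n)=O(\log n)$, must $\gamma_\HH(n^2)=O(\gamma_\HH(n))$?

\smallskip
If so, Corollary \ref{cor:same} would describe every rate in case (b) of Theorem \ref{thm:growth} in terms of word systems.

\subsection{Separating SI from the failure of block-gluing}\hfill\\

\noindent\textbf{Question:} Is there a decidable class of graphs which contains every $\HH$ for which $X^2_\HH$ is SI, and contains only graphs for which $X^2_\HH$ is block-gluing?

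\smallskip
Theorems \ref{thm:bg} and \ref{thm:si} use different families of graphs, so they do not rule this out.

\end{document}
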